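\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\renewcommand{\O}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of fully discrete stochastic maximal regularity]{A short proof of the uniform $H^\infty$-calculus and fully discrete stochastic maximal regularity for finite elements}
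\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two recent theorems of Evangelopoulos-Ntemiris on piecewise linear discretizations of second-order elliptic operators on a convex $C^2$ domain in $\R^3$. The first bounds the $H^\infty$-calculus on $L^q$ uniformly in the mesh size. The second gives stochastic maximal $L^p$-regularity, with the sharp maximal estimate, for rational and exponential time stepping. The spatial part of our proof rests on one weighted energy inequality and one duality argument. The temporal part is a direct comparison with the continuous-time solution. The $W^{1,q}$-stability of the Ritz projection, a hypothesis of the original theorems, is not used and becomes a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stochastic maximal $L^p$-regularity (SMR) measures the smoothing in the parabolic equation
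\begin{equation}\label{eq:spde}
du(t)+Lu(t)\,dt=g(t)\,dW(t),\qquad u(0)=0.
\end{equation}
Van Neerven, Veraar and Weis \cite{NVW} proved two estimates for invertible operators $L$ with a bounded $H^\infty$-calculus of angle less than $\pi/2$. The solution gains half a power of $L$ in the $L^p$ sense, and its paths are bounded in a real interpolation space of order $\frac12-\frac1p$. In numerical analysis one needs both estimates for discretizations of \eqref{eq:spde}, uniformly in the mesh size $h$ and the time step $\tau$.

For discretization in space, Li and Zhou \cite{LZ} obtained a uniformly bounded calculus for the finite element Laplacian on a convex $C^2$ domain. Their starting point is the maximum-norm resolvent theory of Bakaev, Thom\'ee and Wahlbin \cite{BTW}. More recently, Bai, Cui and Li \cite{BCL} proved the semidiscrete $L^p$ estimate for the Laplacian on convex polyhedra, using Green's functions and local energy estimates.

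For discretization in time, Li and Xie \cite{LX} treated the implicit Euler method. Evangelopoulos-Ntemiris and Veraar \cite{EV} covered a large class of schemes and found the sharp discrete maximal estimate. They prove it by estimating fractional time derivatives of an interpolant, with the help of the operator-valued calculus and $\mathcal R$-bounds for discrete stochastic convolutions.

Evangelopoulos-Ntemiris \cite{E} established the fully discrete result for variable coefficients. His proof assumes that the Ritz projection is stable in $W^{1,q}$. It then adapts \cite{BTW} to obtain sectoriality, through estimates in fractional domain spaces and a bound for the discrete Green's function whose proof is referred to \cite{BTW}. The calculus follows by comparison with an auxiliary bounded operator, and the time discretization is handled by \cite{EV}.

Here we prove the main theorems of \cite{E} without these ingredients. We use three observations.
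\begin{enumerate}
\item A crude energy estimate bounds the Galerkin error in $L^q$ at the spectral parameter $-\delta h^{-2}$, with a loss of $\delta^{-3/4}$. Moving to any smaller parameter produces an error term with a factor $\delta$. The product $\delta^{1/4}$ is small, so the resolvent error is $O(h^2)$ at all parameters.
\item The multiplier $(1+h^2z)^{-2}$ makes this error integrable, and the inverse inequality removes the multiplier. This gives both the calculus and the square root estimate.
\item If the continuous-time solution is smoothed for one extra time step, its difference from the scheme is $p$-summable in the trace space. No discrete maximal inequality is then needed.
\end{enumerate}

\subsection{Main results}
Let $\O\subset\R^3$ be bounded, convex and of class $C^2$. Let $a_{ij},b_i,c\in L^\infty(\O)$ be real, with $a=(a_{ij})$ symmetric and uniformly elliptic. With Dirichlet boundary conditions and a shift $\lambda\ge0$, put
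\[
A=-\nabla\cdot a\nabla,\qquad B=b\cdot\nabla+c,\qquad L=\lambda+A+B.
\]
Let $S_h$ be the space of piecewise linear elements of Section \ref{sec:fem}, and let $P_h$ be the $L^2$ projection onto it. The discrete operators on $S_h$ are defined by
\[
(A_hu_h,v_h)=(a\nabla u_h,\nabla v_h),\qquad B_h=P_hB,\qquad L_h=\lambda+A_h+B_h.
\]
We write $X^q_0=L^q$, $X^q_{1/2}=W^{1,q}_0$ and $X^q_1=W^{2,q}\cap W^{1,q}_0$. Our only further hypothesis is elliptic regularity.

\begin{assumption}\label{ass}
The exponent $q\in(1,\infty)$ is such that the realizations of $A$ in $L^q$ and $L^{q'}$ have domains $X^q_1$ and $X^{q'}_1$, with equivalent norms.
\end{assumption}

This is part (i) of \cite[Assumption 1.1]{E}. It holds for all $q$ when $a$ is Lipschitz. Part (ii), the stability of the Ritz projection, follows from it by Corollary \ref{cor:riesz}.

\begin{theorem}[Uniform $H^\infty$-calculus]\label{thm:calc}
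Let Assumption \ref{ass} hold and let $\nu\in(0,\pi/2)$. There is $\lambda_0\ge0$, independent of $h$, such that for each fixed $\lambda\ge\lambda_0$ the spectrum of $L_h$ lies in $\Sigma_\nu$ and
\[
\|f(L_h)u_h\|_q\lesssim\|f\|_\infty\|u_h\|_q,\qquad
\|L_h^{-1}u_h\|_q\lesssim\|u_h\|_q,\qquad
\|L_h^{1/2}u_h\|_q\eqsim\|\nabla u_h\|_q
\]
for all $f\in H^\infty(\Sigma_\nu)$ and $u_h\in S_h$, uniformly in $h$. If $B=0$, one can take $\lambda_0=0$.
\end{theorem}

Fix such $\nu$ and $\lambda$, and let $X^q_{\alpha,h}$ be $S_h$ with the norm $\|L_h^\alpha\cdot\|_q$. Let $r(z)=e^{-z}$, or let $r$ be a rational function with
\begin{equation}\label{eq:r}
|r(z)|\le1\quad(\operatorname{Re}z>0),\qquad r(z)=e^{-z}+O(z^2)\quad(z\to0),\qquad r(\infty)=0.
\end{equation}
Let $T\in(0,\infty]$, $N=T/\tau\in\N\cup\{\infty\}$ and $t_n=n\tau$. For a progressively measurable $g\in L^p(\Omega\times(0,T);\gamma(H,L^q))$, the fully discrete solution is given by
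\begin{equation}\label{eq:scheme}
U_0=0,\qquad U_{n+1}=r(\tau L_h)\Big(U_n+\int_{t_n}^{t_{n+1}}P_hg\,dW\Big),\quad 0\le n<N.
\end{equation}
We set $\theta=\frac12-\frac1p$. When $p=2$, the space $(Y_0,Y_1)_{\theta,p}$ is understood to be $Y_0$.

\begin{theorem}[Fully discrete SMR]\label{thm:full}
Let $p\in(2,\infty)$ and $q\in[2,\infty)$, or let $p=q=2$. Under Assumption \ref{ass},
\begin{equation}\label{eq:full}
\E\sup_{1\le n\le N}\|U_n\|^p_{(X^q_{0,h},X^q_{1,h})_{\theta,p}}
+\E\sum_{n=1}^N\tau\|U_n\|^p_{X^q_{1/2,h}}
\le C\,\E\int_0^T\|P_hg\|^p_{\gamma(H,L^q)}\,dt,
\end{equation}
with $C$ independent of $h$, $\tau$, $T$ and $g$. One may replace the spaces $X^q_{\alpha,h}$ by $X^q_\alpha$ on the left, and $P_hg$ by $g$ on the right.
\end{theorem}

On the way we obtain the semidiscrete version.

\begin{theorem}[Semidiscrete SMR]\label{thm:semi}
Under the same hypotheses, $u_h(t)=\int_0^te^{-(t-s)L_h}P_hg(s)\,dW(s)$ satisfies
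\begin{equation}\label{eq:semi}
\E\sup_{0\le t\le T}\|u_h(t)\|^p_{(X^q_{0,h},X^q_{1,h})_{\theta,p}}
+\E\int_0^T\|u_h\|^p_{X^q_{1/2,h}}\,dt
\le C\,\E\int_0^T\|P_hg\|^p_{\gamma(H,L^q)}\,dt,
\end{equation}
with $C$ independent of $h$, $T$ and $g$. The same replacements are allowed.
\end{theorem}

These statements contain Theorems 1.3--1.5 of \cite{E} and their versions with lower-order terms, Theorems 3.1, 4.1 and 4.2. We do not revisit the application to the Allen--Cahn equation given there.

\subsection*{Overview}
Section \ref{sec:prel} lists the results that we quote. They concern the continuous problem and the approximation properties of $S_h$, and none involves $A_h$ or a time-stepping scheme. Theorem \ref{thm:calc} is proved in Section \ref{sec:calc}, and Theorems \ref{thm:full} and \ref{thm:semi} in Section \ref{sec:smr}.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\O)$, and $(u,v)=\int_\O u\bar v$. Operator norms without a subscript refer to $\|\cdot\|_q$. The open sector $\{z\ne0:|\arg z|<\nu\}$ is denoted by $\Sigma_\nu$. Constants in $\lesssim$ and $\eqsim$ never depend on $h$, $\tau$ or the spectral parameters $z,w$.

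\section{Preliminaries}\label{sec:prel}

\subsection{Functional calculus and interpolation}
We refer to \cite{Haase} for the functional calculus. Let $0<\sigma<\nu<\pi/2$, and let $S$ be a densely defined operator with $\|(S-z)^{-1}\|\le C(1+|z|)^{-1}$ for $z\notin\Sigma_\sigma$. If $\varphi$ is holomorphic and $|z|^{1/2}|\varphi(z)|$ is bounded on $\Sigma_\nu$, then
\begin{equation}\label{eq:dunford}
\varphi(S)=\frac1{2\pi i}\int_{\partial\Sigma_\sigma}\varphi(z)(z-S)^{-1}\,dz.
\end{equation}
The operator $S$ has a bounded $H^\infty(\Sigma_\nu)$-calculus if $\|f(S)\|\le C\|f\|_\infty$ for all $f\in H^\infty(\Sigma_\nu)$. It is enough to check this for those $f$ to which \eqref{eq:dunford} applies. The bound implies the moment inequality $\|S^{1/2}x\|^2\le C'\|x\|\|Sx\|$, with $C'$ depending only on $C$.

We also use one half of the reiteration theorem \cite[Section 3.5]{BL}. If $Y_1\subset Y\subset Y_0$ and $\|x\|_Y^2\le M\|x\|_{Y_0}\|x\|_{Y_1}$, then
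\begin{equation}\label{eq:reit}
(Y_0,Y_1)_{\theta,p}\hookrightarrow(Y_0,Y)_{2\theta,p},\qquad 0<\theta<\tfrac12,
\end{equation}
with a constant depending only on $M$, $\theta$ and $p$.

\subsection{The operator $A$}
The operator $A$ is positive and self-adjoint on $L^2$, and its heat kernel has Gaussian bounds \cite[Chapter 6]{Ouhabaz}. Its realizations in $L^q$, $1<q<\infty$, are invertible, and by \cite{DR} they have a bounded $H^\infty(\Sigma_\nu)$-calculus for every $\nu>0$. For each $\sigma>0$ the resolvent $G(z)=(A-z)^{-1}$ satisfies $G(z)^*=G(\bar z)$ and
\begin{equation}\label{eq:G}
(1+|z|)\|G(z)\|+\|AG(z)\|\lesssim1,\qquad z\notin\Sigma_\sigma.
\end{equation}
Under Assumption \ref{ass}, \cite[Theorem 6.6.9]{Haase} and \cite{Seeley} give
\begin{equation}\label{eq:sqrt}
D(A^{1/2})=[X^q_0,X^q_1]_{1/2}=W^{1,q}_0.
\end{equation}
In particular $(X^q_0,X^q_{1/2})_{2\theta,p}=(X^q_0,X^q_1)_{\theta,p}$, by reiteration.

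For $z\in\C$ put
\[
\fa_z(u,v)=(a\nabla u,\nabla v)-z(u,v),\qquad D_zu=(\nabla u,|z|^{1/2}u).
\]
The integrand of $\fa_z(u,v)$ is bounded by $C|D_zu||D_zv|$. By density, $\fa_z(u,v)=((A-z)u,v)$ for $u\in X^q_1$ and $v\in W_0^{1,q'}$. Coercivity will come from the elementary inequality
\begin{equation}\label{eq:angle}
|\alpha-z\beta|\ge\sin(\sigma/2)\,(\alpha+|z|\beta),\qquad\alpha,\beta\ge0,\quad z\notin\Sigma_\sigma.
\end{equation}

\subsection{Finite elements}\label{sec:fem}
Consider a family of conforming, quasi-uniform tetrahedral meshes: each element $K$ has diameter at most $h$ and contains a ball of radius comparable to $h$. The elements form a polyhedron $\O_h\subset\O$ whose boundary vertices lie on $\partial\O$. The space $S_h$ consists of the continuous functions that are affine on each element and vanish on $\overline\O\setminus\O_h$.

We need the inverse inequalities on an element \cite[Section 4.5]{BS} and the $L^q$-stability of $P_h$ \cite{DDW}. In particular, for $1<q<\infty$,
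\begin{equation}\label{eq:inv}
\|\nabla u_h\|_q\lesssim h^{-1}\|u_h\|_q,\qquad\|P_hf\|_q\lesssim\|f\|_q.
\end{equation}
An interpolant $I_h\colon X^q_1\to S_h$ of Scott--Zhang type satisfies
\begin{equation}\label{eq:approx}
\|v-I_hv\|_q+h\|\nabla(v-I_hv)\|_{L^q(\O_h)}\lesssim h^2\|v\|_{W^{2,q}};
\end{equation}
see \cite[Lemmas 2.1 and 2.3]{Geissert}, and also \cite[Lemma 4.2]{LZ}. Finally, $\O\setminus\O_h$ lies within distance $Ch^2$ of $\partial\O$. Integrating the trace inequality across this strip gives
\begin{equation}\label{eq:skin}
\|\nabla v\|_{L^q(\O\setminus\O_h)}\lesssim h^{2/q}\|v\|_{W^{2,q}}.
\end{equation}

\subsection{Stochastic integration and maximal regularity}
Let $W$ be a cylindrical Brownian motion in a Hilbert space $H$, with respect to a filtration $(\F_t)$. We write $\|\cdot\|_\gamma$ for the norm of the space $\gamma(H,L^q)\cong L^q(\O;H)$ of $\gamma$-radonifying operators. It satisfies $\|Sg\|_\gamma\le\|S\|\|g\|_\gamma$. For $p,q\in[2,\infty)$ and progressively measurable $g$, one has \cite[(2.1)]{NVW}
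\begin{equation}\label{eq:bdg}
\E\Big\|\int_0^\infty g\,dW\Big\|_q^p\lesssim\E\Big(\int_0^\infty\|g\|_\gamma^2\,dt\Big)^{p/2}.
\end{equation}
The next result is \cite[Theorems 1.1 and 1.2]{NVW}. For the supremum when $p=q=2$, see \cite{VW}.

\begin{theorem}\label{thm:nvw}
Let $p,q$ be as in Theorem \ref{thm:full}, and let $X=L^q(\mu)$ with $\mu$ $\sigma$-finite. Let $S$ be invertible with a bounded $H^\infty(\Sigma_\nu)$-calculus on $X$, where $\nu<\pi/2$. There is $C$ such that, for all progressively measurable $g\in L^p(\Omega\times\R_+;\gamma(H,X))$, the process $u(t)=\int_0^te^{-(t-s)S}g(s)\,dW(s)$ satisfies
\[
\E\sup_{t\ge0}\|u(t)\|^p_{(X,D(S))_{\theta,p}}+\E\int_0^\infty\|S^{1/2}u\|_X^p\,dt\le C\,\E\int_0^\infty\|g\|^p_{\gamma(H,X)}\,dt.
\]
\end{theorem}

\section{$H^\infty$-calculus for the discrete operators}\label{sec:calc}

Throughout this section Assumption \ref{ass} is in force and $0<\sigma<\nu<\pi/2$. The assumption is symmetric in $q$ and $q'$, so each conclusion holds for both exponents.

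\subsection{The principal part}
We first prove the following two statements.

\begin{theorem}\label{thm:principal}
One has $\|A_h^{-1}\|\lesssim1$, and $\|f(A_h)\|\lesssim\|f\|_\infty$ for all $f\in H^\infty(\Sigma_\nu)$.
\end{theorem}

Recall that the Ritz projection $R_hu\in S_h$ is defined by $\fa_0(u-R_hu,\chi)=0$ for all $\chi\in S_h$.

\begin{corollary}\label{cor:riesz}
For $u_h\in S_h$ and $u\in W^{1,q}_0$,
\[
\|A_h^{1/2}u_h\|_q\eqsim\|\nabla u_h\|_q,\qquad\|\nabla R_hu\|_q\lesssim\|\nabla u\|_q.
\]
\end{corollary}

\subsubsection{The resolvent error}
We begin with an exponentially weighted energy estimate. Such weights are classical \cite{CT}, and \cite{BTW} uses weighted energy estimates in the range $|z|\gtrsim h^{-2}$. We allow every $z\neq0$ outside the sector and record the loss.

\begin{lemma}\label{lem:weight}
Let $q\ge2$, $0\ne z\notin\Sigma_\sigma$ and $\ell=\max\{h,|z|^{-1/2}\}$. Suppose that $u_h\in S_h$ and $F\ge0$ satisfy
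\[
|\fa_z(u_h,\chi)|\le\int_{\O_h}F\,|D_z\chi|,\qquad\chi\in S_h.
\]
Then $\|D_zu_h\|_q\lesssim(\ell/h)^{3/2}\|F\|_{L^q(\O_h)}$.
\end{lemma}

\begin{proof}
Fix $x$ in the interior of an element. For $\eps\in(0,1]$ put
\[
\omega(y)=e^{-\eps|x-y|/\ell},\qquad\omega_K=\max_K\omega,\qquad J^2=\sum_K\omega_K\|D_zu_h\|^2_{L^2(K)}.
\]
Let $\chi\in S_h$ have the same nodal values as $\omega u_h$. On $K$ we have $e^{-\eps h/\ell}\le\omega/\omega_K\le1$. Hence $\chi=\omega_K(u_h+d_K)$ on $K$, where $d_K$ is affine and $|d_K|\le(\eps h/\ell)|u_h|$ at the vertices. By scaling,
\[
\|D_zd_K\|_{L^2(K)}\lesssim(h^{-1}+|z|^{1/2})\frac{\eps h}{\ell}\|u_h\|_{L^2(K)}\le2\eps\|D_zu_h\|_{L^2(K)}.
\]
Therefore
\[
\fa_z(u_h,\chi)=\sum_K\omega_K\int_Ka\nabla u_h\cdot\nabla\bar u_h-z\sum_K\omega_K\int_K|u_h|^2+O(\eps J^2).
\]
Fix $\eps$ small, independently of $x$, $z$ and $h$. Then \eqref{eq:angle}, the hypothesis and the Cauchy--Schwarz inequality give
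\[
J^2\lesssim|\fa_z(u_h,\chi)|\lesssim J\Big(\int_{\O_h}\omega F^2\Big)^{1/2}.
\]
On the element containing $x$, the function $D_zu_h$ is affine and $\omega_K=1$. Thus
\[
h^3|D_zu_h(x)|^2\lesssim J^2\lesssim\int_{\O_h}e^{-\eps|x-y|/\ell}F(y)^2\,dy.
\]
The kernel has integral $C\ell^3$ over $\R^3$, so Young's inequality in $L^{q/2}$ proves the claim.
\end{proof}

Put $G_h(z)=(A_h-z)^{-1}P_h$ and $E_h(z)=G(z)-G_h(z)$. Since $A_h$ is positive definite, these are bounded operators on $L^q$ for each $h$ and each $z\notin\Sigma_\sigma$.

The next estimate is derived in \cite{E} from Ritz stability and the sectoriality of $A_h$. We prove it directly, by Aubin--Nitsche duality and absorption in the manner of Schatz \cite{Schatz}. Inserting the projection for an auxiliary form into this argument is familiar from the Helmholtz equation \cite{ZW}. Working at a large multiple of $h$ is familiar from pointwise error analysis \cite{RS}.

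\begin{proposition}\label{prop:res}
For all $z\notin\Sigma_\sigma$ one has $\|E_h(z)\|\lesssim h^2$.
\end{proposition}

\begin{proof}
As $E_h(z)^*=E_h(\bar z)$, we may assume $q\ge2$. If $|z|\ge h^{-2}$, apply Lemma \ref{lem:weight} with $u_h=G_h(z)f$ and $F=|z|^{-1/2}|f|$. It gives $\|G_h(z)\|\lesssim|z|^{-1}\le h^2$, and \eqref{eq:G} gives the same bound for $G(z)$.

Now let $|z|\le h^{-2}$. Take an auxiliary parameter $w\notin\Sigma_\sigma$ with $0<|w|\le h^{-2}$, and set $\kappa=(h^2|w|)^{-3/4}\ge1$. Given $\|f\|_q\le1$, let $u=G(z)f$, so that $\|u\|_{W^{2,q}}\lesssim1$. Define $u_h\in S_h$ and $\rho=u-u_h$ by
\[
\fa_w(\rho,\chi)=0,\qquad\chi\in S_h.
\]

\emph{Step 1: the Galerkin error at $w$.} We have $\fa_w(u_h-I_hu,\chi)=\fa_w(u-I_hu,\chi)$. Apply Lemma \ref{lem:weight} to $u_h-I_hu$, with $F=C|D_w(u-I_hu)|$. By \eqref{eq:approx},
\[
\|D_w\rho\|_{L^q(\O_h)}\lesssim\kappa h.
\]
For $v\in X_1^{q'}$, split $\fa_w(\rho,v)=\fa_w(\rho,v-I_hv)$ into integrals over $\O_h$ and $\O\setminus\O_h$. On the second set, $\rho=u=u-I_hu$ and $v-I_hv=v$. So \eqref{eq:approx} and \eqref{eq:skin} give
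\begin{equation}\label{eq:rho}
|\fa_w(\rho,v)|\lesssim\big(\kappa h\cdot h+h^{2/q}h^{2/q'}+|w|h^4\big)\|v\|_{W^{2,q'}}\lesssim\kappa h^2\|Av\|_{q'}.
\end{equation}
For $v=G(\bar w)g$ the left side equals $|(\rho,g)|$. Hence $\|\rho\|_q\lesssim\kappa h^2$ by \eqref{eq:G}.

\emph{Step 2: passing from $w$ to $z$.} Let $\|g\|_{q'}\le1$, $v=G(\bar z)g$ and $v_h=G_h(\bar z)g$. Using first $\fa_z(u_h,v-v_h)=0$ and then $\fa_w(\rho,v_h)=0$, we find
\begin{align*}
(E_h(z)f,g)=(f,v-v_h)=\fa_z(u,v-v_h)&=\fa_z(\rho,v-v_h)\\
&=\fa_w(\rho,v)+(w-z)(\rho,v-v_h).
\end{align*}
The last pairing equals $(E_h(z)\rho,g)$. Step 1 now yields
\begin{equation}\label{eq:absorb}
\|E_h(z)\|\le C_0\kappa h^2\big(1+|w-z|\,\|E_h(z)\|\big),
\end{equation}
with $C_0\ge1$ independent of $z$, $w$ and $h$.

Let $\delta=(4C_0)^{-4}$. Choose $w=z$ if $|z|\ge\delta h^{-2}$, and $w=-\delta h^{-2}$ otherwise. In both cases $\kappa\le\delta^{-3/4}$ and $|w-z|\le2\delta h^{-2}$, so
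\[
C_0\kappa h^2|w-z|\le2C_0\delta^{1/4}=\tfrac12.
\]
Thus \eqref{eq:absorb} gives $\|E_h(z)\|\le2C_0\delta^{-3/4}h^2$.
\end{proof}

\begin{remark}
In $\R^d$ the factor $\delta^{1/4}$ would be $\delta^{1-d/4}$. The crude bound of Lemma \ref{lem:weight} is sufficient because $d<4$.
\end{remark}

\subsubsection{Proofs of Theorem \ref{thm:principal} and Corollary \ref{cor:riesz}}
The idea of integrating an $O(h^2)$ resolvent error over a range of length $h^{-2}$ is due to Li and Zhou \cite{LZ}. We implement it with the multiplier
\[
\psi(z)=(1+h^2z)^{-2},\qquad|\psi(z)|\le(1+h^4|z|^2)^{-1}\quad(\operatorname{Re}z\ge0).
\]
Since $(A_hu_h,g)=\fa_0(u_h,P_hg)$, \eqref{eq:inv} gives $\|A_h\|\lesssim h^{-2}$. Hence
\begin{equation}\label{eq:psi}
\|\psi(A_h)^{-1}\|\lesssim1.
\end{equation}
Also, by \eqref{eq:dunford} and Proposition \ref{prop:res},
\begin{equation}\label{eq:compare}
\|\varphi(A_h)P_h-\varphi(A)\|\lesssim h^2\int_{\partial\Sigma_\sigma}|\varphi(z)|\,|dz|.
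\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:principal}]
The bound for $A_h^{-1}$ follows from Proposition \ref{prop:res} at $z=0$. For $\varphi=f\psi$, the right side of \eqref{eq:compare} is at most $\pi\|f\|_\infty$, and $\|\varphi(A)\|\lesssim\|f\|_\infty$ by the calculus of $A$. As $f(A_h)=\varphi(A_h)\psi(A_h)^{-1}$, the result follows from \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:riesz}]
Take $\varphi(z)=z^{-1/2}\psi(z)$ and $g=\psi(A_h)^{-1}A_h^{1/2}u_h$, so that $u_h=\varphi(A_h)g$. Let $v=\varphi(A)g$. By \eqref{eq:compare}, $\|u_h-v\|_q\lesssim h\|g\|_q$. Since $|z^{1/2}\varphi|\le1$ and $|z\varphi|\le h^{-1}$, the calculus of $A$ and \eqref{eq:sqrt} give
\[
\|\nabla v\|_q+h\|v\|_{W^{2,q}}\lesssim\|g\|_q.
\]
Consequently, by \eqref{eq:inv}, \eqref{eq:approx} and \eqref{eq:psi},
\[
\|\nabla u_h\|_q\lesssim h^{-1}\|u_h-I_hv\|_q+\|\nabla I_hv\|_{L^q(\O_h)}\lesssim\|g\|_q\lesssim\|A_h^{1/2}u_h\|_q.
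\]
This inequality at the exponent $q'$ shows that, for $u\in W^{1,q}_0$ and $\phi\in L^{q'}$,
\[
|(A_h^{1/2}R_hu,\phi)|=|\fa_0(u,A_h^{-1/2}P_h\phi)|\lesssim\|\nabla u\|_q\|\phi\|_{q'}.
\]
Thus $\|\nabla R_hu\|_q\lesssim\|A_h^{1/2}R_hu\|_q\lesssim\|\nabla u\|_q$. Taking $u=u_h$ gives the remaining inequality.
\end{proof}

\subsection{The full operator}
As in \cite{E}, the lower-order terms are added by the usual perturbation argument. We write it out to show that the constants are uniform.

\begin{proof}[Proof of Theorem \ref{thm:calc}]
For $\lambda>0$ and $z\notin\Sigma_\sigma$, put $Q(z)=(\lambda+A_h-z)^{-1}$. Theorem \ref{thm:principal}, on the sector $\Sigma_{\sigma/2}$, gives
\[
\|A_h^\alpha Q(z)\|\le C(\lambda+|z|)^{\alpha-1},\qquad\alpha\in\{0,\tfrac12,1\},
\]
with $C$ independent of $\lambda$. By Poincar\'e's inequality and Corollary \ref{cor:riesz}, $\|B_hu_h\|_q\lesssim\|A_h^{1/2}u_h\|_q$. Hence $\|B_hQ(z)\|\le C(\lambda+|z|)^{-1/2}\le\frac12$ for $\lambda$ large. If $B=0$, no restriction on $\lambda>0$ is needed, and the case $\lambda=0$ is already proved.

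The factorization $L_h-z=(1+B_hQ(z))(\lambda+A_h-z)$ shows that $L_h-z$ is invertible, with
\[
\|(L_h-z)^{-1}-Q(z)\|\lesssim(\lambda+|z|)^{-3/2}.
\]
This is integrable on $\partial\Sigma_\sigma$, so $\|f(L_h)-f(\lambda+A_h)\|\lesssim\|f\|_\infty$. Theorem \ref{thm:principal}, applied to $f(\lambda+\cdot)$, gives the bound for $f(L_h)$.

At $z=0$ the factorization shows that $L_h^{-1}$, $A_hL_h^{-1}$ and $L_hA_h^{-1}$ are uniformly bounded. The calculi give $\|A_h^{it}\|+\|L_h^{it}\|\lesssim e^{\nu|t|}$. Apply the three lines theorem on $0\le\operatorname{Re}\zeta\le1$ to $e^{\zeta^2}A_h^\zeta L_h^{-\zeta}$ and to $e^{\zeta^2}L_h^\zeta A_h^{-\zeta}$. At $\zeta=\frac12$ it gives $\|L_h^{1/2}u_h\|_q\eqsim\|A_h^{1/2}u_h\|_q$, and Corollary \ref{cor:riesz} completes the proof.
\end{proof}

The Neumann series argument also applies to $A$ and $B$ on $L^q$. So, for large $\lambda$, the operator $L$ has a bounded calculus, $D(L)=X^q_1$ and $D(L^{1/2})=[X^q_0,X^q_1]_{1/2}=X^q_{1/2}$. Our continuous spaces therefore agree with those of \cite{E}.

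\section{Fully discrete stochastic maximal regularity}\label{sec:smr}

Extending $g$ by zero, we may assume $T=N=\infty$. Write
\[
Y_h=(X^q_{0,h},X^q_{1,h})_{\theta,p},\qquad g_h=P_hg,\qquad\mathcal M=\E\int_0^\infty\|g_h\|_\gamma^p\,dt.
\]
We first justify the replacements allowed in Theorems \ref{thm:full} and \ref{thm:semi}. On the right side we use $\|g_h\|_\gamma\lesssim\|g\|_\gamma$. On the left, Theorem \ref{thm:calc} gives $X^q_{1/2,h}\hookrightarrow X^q_{1/2}$ uniformly in $h$. For $p>2$, the moment inequality and \eqref{eq:reit} then give the uniform embeddings
\[
Y_h\hookrightarrow(X^q_{0,h},X^q_{1/2,h})_{2\theta,p}\hookrightarrow(X^q_0,X^q_{1/2})_{2\theta,p}=(X^q_0,X^q_1)_{\theta,p}.
\]
For $p=2$ both trace norms are the $L^2$ norm. It remains to prove \eqref{eq:semi} and \eqref{eq:full}.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
We apply Theorem \ref{thm:nvw}, and only need to check that its constant is uniform. Extend $L_h$ to $L^q$ by $\tilde L_h=L_hP_h+(I-P_h)$. Then
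\[
f(\tilde L_h)=f(L_h)P_h+f(1)(I-P_h),
\]
so these operators have uniformly bounded calculi and inverses. For any sequence of meshes, $S=\bigoplus_k\tilde L_{h_k}$ therefore satisfies the hypotheses of Theorem \ref{thm:nvw} on $L^q(\N\times\O)$.

The spaces $S_{h_k}$ are the ranges of uniformly bounded projections commuting with $S$. Their interpolation norms are thus uniformly equivalent to the induced ones. Hence the best constant in \eqref{eq:semi} is bounded along every sequence of meshes, and so over the whole family.
\end{proof}

For the time discretization we need one scalar inequality. It is a variant of the classical estimates for rational approximations in \cite[Chapter 9]{Thomee}.

\begin{lemma}\label{lem:scalar}
Uniformly in $z\in\Sigma_\nu$, integers $k\ge1$ and $s\in[0,1]$,
\[
(1+|z|)\,|r(z)^k-e^{-(k+s)z}|\lesssim k^{-1}.
\]
\end{lemma}

\begin{proof}
Put $m=1+\eta|z|$. For small $\eta>0$, both $|r(z)|$ and $|e^{-z}|$ are at most $1/m$ on $\overline{\Sigma_\nu}$. For rational $r$ this follows from $r(z)=1-z+O(z^2)$ near zero and from $r(z)=O(1/z)$ near infinity. In between, it follows from compactness, since $|r|<1$ on the open right half-plane by the maximum principle. Considering $|z|\le1$ and $|z|\ge1$ separately, we obtain
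\[
|r(z)-e^{-z}|\lesssim|z|^2m^{-3},\qquad|1-e^{-sz}|\lesssim|z|m^{-1}.
\]
As $|r(z)^k-e^{-kz}|\le km^{1-k}|r(z)-e^{-z}|$, it follows that
\[
m\,|r(z)^k-e^{-(k+s)z}|\lesssim k|z|^2m^{-k-1}+|z|m^{-k}.
\]
By the binomial theorem, $m^{k+1}\ge\frac12k^2\eta^2|z|^2$ and $m^k\ge k\eta|z|$. This proves the claim.
\end{proof}

Deducing the $\ell^p$ estimate from the continuous-time one is the strategy of \cite{EV}. Bounding a maximum by an $\ell^p$ sum is also a familiar device; compare the maximal inequality of \cite{LX}. The point of the next proof is that a single comparison gives both estimates, with no loss in the trace space.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $u_h$ be as in Theorem \ref{thm:semi}, and write
\[
U_n=V_n+Z_n,\qquad V_n=e^{-\tau L_h}u_h(t_n).
\]

\emph{Step 1: the sequence $V_n$.} The semigroup $e^{-tL_h}$ is uniformly bounded on each $X^q_{\alpha,h}$, and hence on $Y_h$. So \eqref{eq:semi} gives $\E\sup_n\|V_n\|_{Y_h}^p\lesssim\mathcal M$. Moreover,
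\[
V_n=e^{-(t_{n+1}-t)L_h}\,\E\big(u_h(t)\,\big|\,\F_{t_n}\big),\qquad t_n\le t\le t_{n+1}.
\]
Conditional expectation is a contraction on $L^p(\Omega;X^q_{1/2,h})$. Integrating over $t$ and summing over $n$, we get
\[
\E\sum_{n\ge1}\tau\|V_n\|^p_{X^q_{1/2,h}}\lesssim\E\int_0^\infty\|u_h\|^p_{X^q_{1/2,h}}\,dt\lesssim\mathcal M.
\]

\emph{Step 2: the remainder $Z_n$.} By \eqref{eq:scheme},
\[
(1+\tau L_h)Z_n=\sum_{j=0}^{n-1}\int_{t_j}^{t_{j+1}}(1+\tau L_h)\big[r(\tau L_h)^{n-j}-e^{-(t_{n+1}-t)L_h}\big]g_h(t)\,dW(t).
\]
In the $j$th integral, $(t_{n+1}-t)/\tau$ lies in $[n-j,n-j+1]$. By Lemma \ref{lem:scalar} and Theorem \ref{thm:calc}, the operator acting on $g_h(t)$ has norm at most $C/(n-j)$. Thus \eqref{eq:bdg} and H\"older's inequality give
\begin{align*}
\E\|(1+\tau L_h)Z_n\|_q^p
&\lesssim\E\Big(\sum_{j<n}\frac1{(n-j)^2}\int_{t_j}^{t_{j+1}}\|g_h\|_\gamma^2\,dt\Big)^{p/2}\\
&\lesssim\tau^{p/2-1}\sum_{j<n}\frac1{(n-j)^2}\,\E\int_{t_j}^{t_{j+1}}\|g_h\|_\gamma^p\,dt.
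\end{align*}
Since $p/2-1=\theta p$, summing over $n$ yields
\begin{equation}\label{eq:Z}
\E\sum_{n\ge1}\|(1+\tau L_h)Z_n\|_q^p\lesssim\tau^{\theta p}\mathcal M.
\end{equation}

For $x\in S_h$ and $\alpha\in\{0,\frac12,1\}$, the calculus gives $\|L_h^\alpha x\|_q\lesssim\tau^{-\alpha}\|(1+\tau L_h)x\|_q$. Together with $\|x\|_{Y_h}\lesssim\|x\|_q^{1-\theta}\|L_hx\|_q^\theta$, this implies
\[
\|x\|_{Y_h}^p+\tau\|x\|^p_{X^q_{1/2,h}}\lesssim\tau^{-\theta p}\|(1+\tau L_h)x\|_q^p.
\]
The power of $\tau$ cancels the one in \eqref{eq:Z}, and therefore
\[
\E\sum_{n\ge1}\|Z_n\|_{Y_h}^p+\E\sum_{n\ge1}\tau\|Z_n\|^p_{X^q_{1/2,h}}\lesssim\mathcal M.
\]
The first sum dominates $\sup_n\|Z_n\|_{Y_h}^p$. Combining this with Step 1 proves \eqref{eq:full}.
\end{proof}

\end{document}
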